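\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A stable fixed point for the normal-to-planar superfluid transition in the three-dimensional hierarchical model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resummed perturbation theory predicts a stable fixed point for the normal-to-planar transition of $^3$He, but the prediction is disputed. We prove that such a fixed point exists when the Landau-Ginzburg-Wilson Hamiltonian is placed on a three-dimensional hierarchical lattice with large block size $L$. No series is resummed and no coupling is truncated. The fixed point attracts the critical theory at the $^3$He ratio $g_0/f_0=-1/3$ for every $f_0>0$. The transition is continuous, with $1/\nu=1+\ln[10/3+o(1)]/\ln L$, and the magnetic susceptibility is finite at criticality. The fixed point is a node rather than a focus, and an exact duality maps it onto a chiral fixed point. The translation-invariant problem remains open.
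\end{abstract}

\maketitle

\section{Introduction and summary}

Dipolar forces in liquid $^3$He should open a narrow planar phase between the normal fluid and the A and B superfluids \cite{JLM}. Its order parameter is a complex vector $\psi$ with $N=3$ components. The onset of order is described by
\begin{equation}
\mathcal H=\int d^3x\,\Big[|\nabla\psi|^2+r|\psi|^2+\tfrac14f_0|\psi|^4+\tfrac14g_0|\psi\cdot\psi|^2\Big],
\label{LGW}
\end{equation}
where $\kappa\equiv-g_0/f_0$ lies in $(0,1)$ and is estimated to be about $1/3$. A continuous transition requires a stable fixed point (FP) of the renormalization-group (RG) flow that attracts these couplings.

The existence of this FP is an old question. The $\epsilon$ expansion does not find it, at low order \cite{JLM} or at six loops \cite{KKS}, and neither do truncated functional RG equations \cite{KW,SDW}. De Prato, Pelissetto, and Vicari \cite{DPV} did find it by resumming five- and six-loop series in three dimensions. They estimated $\nu=0.60(5)$ and a negative magnetic exponent $\gamma_H=-0.34(5)$. They also noticed an approximate symmetry that relates their FP to the chiral FP of frustrated magnets, which has $g>0$. A kink in a conformal bootstrap bound later gave support to their result \cite{NO}. However, the reliability of fixed-dimension resummations has been questioned \cite{DDHM}, the complex stability eigenvalues that they produce conflict with unitarity, and a more recent bootstrap study disfavors the chiral FP for $N=3$ \cite{RRSR}. To our knowledge the planar FP has not been established in any three-dimensional model.

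In this paper we establish it in the hierarchical model of Dyson and Baker \cite{Dyson}, in which the RG transformation is exact. Non-Gaussian hierarchical FP's have been constructed for small $\epsilon$ \cite{BS,GK}, for O($N$) symmetry with large $N$ \cite{GK}, and for a scalar field in three dimensions \cite{KoW}. The cubic FP has been studied numerically \cite{PRW}. These methods do not cover the present case, where no FP is available at small $\epsilon$ and $N$ is fixed. We use the block size as the large parameter.

Write $\psi=(\sigma_1+i\sigma_2)/\sqrt2$ and $\sigma=(\sigma_1,\sigma_2)\in\mathbb R^6$. The symmetry group is $G={\rm O}(2)\times{\rm O}(3)$. A magnetic field couples to $\bC=i\psi^*\times\psi=\sigma_2\times\sigma_1$ \cite{DPV}. The quartic potential is $f_0Q_\kappa/16$, with
\begin{equation}
Q_\kappa=(1-\kappa)|\sigma|^4+4\kappa|\bC|^2=|\sigma|^4(1-\kappa X),\qquad X=1-\frac{4|\bC|^2}{|\sigma|^4}\in[0,1].
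\end{equation}
The planar states of modulus $R$ form one $G$ orbit, $\mathcal P_R=\{|\sigma|=R,\ \bC=0\}$. Divide a cubic lattice of side $L^K$ into nested blocks of side $L^k$, and let $S_B$ be the sum of the spins in a block $B$. Replacing the Laplacian in Eq.~(\ref{LGW}) by the hierarchical one gives
\begin{equation}
\mathcal H_K=\sum_i\Big[\frac{r+r_0}2|\sigma(i)|^2+\frac{f_0}{16}Q_\kappa(\sigma(i))\Big]-\frac12\sum_{k=1}^KL^{2-5k}\sum_{B\ \text{of side}\ L^k}|S_B|^2,
\label{hier}
\end{equation}
with $r_0=1/(1-L^{-2})$. Let $\mu_K$ be the distribution of the total spin multiplied by $L^{-5K/2}$, and let $v_K$ be its variance per component. The RG transformation is the map $\mu_K\mapsto\mu_{K+1}$. The susceptibility $\chi$ and the order parameter $\bar\sigma$ are defined by $\chi=\lim L^{2K}v_K$ and $\bar\sigma^2=\limsup6L^{-K}v_K$.

Our main result is the following. \emph{For each $0<\kappa\le1/3$ there is an $L_0$ such that, for every integer $L\ge L_0$ and every $f_0>0$, statements (i)--(iv) hold.} Here $o(1)$ refers to $L\to\infty$, and $\asymp$ means that the ratio of the two sides lies between positive constants that may depend on $L$, $f_0$, and $\kappa$.

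(i) The RG transformation has a FP $\mu_*$, independent of $f_0$ and $\kappa$. As $L\to\infty$ it tends to the uniform distribution on $\mathcal P_{\sqrt6}$. In particular, it is neither Gaussian nor O(6) symmetric.

(ii) The FP is stable. On $G$-invariant perturbations the linearized transformation has one simple eigenvalue $\lambda_t=[10/3+o(1)]L$, and the rest of its spectrum is $O(L^{-1/2})$. All eigenvalues are real.

(iii) There is an $r_c$ at which $\mu_K\to\mu_*$. We have $\chi<\infty$ for all $r>r_c$ and $\bar\sigma>0$ for all $r<r_c$. At $r_c$ the order parameter and the latent heat vanish. Close to $r_c$,
\begin{equation}
\chi\asymp(r-r_c)^{-2\nu},\qquad\bar\sigma\asymp(r_c-r)^{\nu/2},\qquad\nu=\frac{\ln L}{\ln\lambda_t}.
\label{exps}
\end{equation}

(iv) At $r_c$, for two sites whose smallest common block has large side $\ell$,
\begin{equation}
\av{\bC(i)\cdot\bC(j)}\asymp\ell^{-1-\eta_H},\qquad\eta_H=5-\frac{2\ln\lambda_H}{\ln L},\qquad\lambda_H=[10/9+o(1)]L,
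\label{mag}
\end{equation}
uniformly in the volume. The magnetic susceptibility at $r_c$ is finite.

The same statements hold for every $1/3<\kappa<1$ if $f_0$ exceeds a threshold that depends only on $\kappa$. We also show that the approximate symmetry of Ref.~\cite{DPV} is exact in model (\ref{hier}). It yields a stable chiral FP that attracts all critical theories with $0<g_0/f_0\le1/2$.

The mechanism is as follows. For large $L$, one RG step multiplies the fourth cumulant of the block spin by $-L$ and turns it into the next quartic potential. This potential confines the new block spin to its minima. The uniform distribution on $\mathcal P_{\sqrt6}$ has a negative fourth cumulant in every direction, and the minima of the resulting potential are again planar. The distribution therefore reproduces itself. For $N$ components its kurtosis in a planar direction is $9N/(2N+4)$, so $N=3$ is the largest integer for which it is below the Gaussian value 3.

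These results do not decide the order of the transition in the translation-invariant model (\ref{LGW}) or in real $^3$He. The hierarchical model has $\eta=0$, its exponents depend on $L$, and we do not estimate $L_0$. The restriction to large $L$ is probably essential: the formal limit $L\to1$ is the local potential approximation, in which no chiral FP is found numerically for $N=3$ \cite{Zumbach}. What we prove is that the scenario of Ref.~\cite{DPV}, apart from the focus, is realized exactly in a three-dimensional model with the same field, symmetry, and potential.

Section~\ref{step} analyzes one RG step. In Sec.~\ref{FP} we construct the FP and determine the critical trajectories. Section~\ref{crit} derives the exponents and the duality. The appendices contain a one-site inequality, the weak-coupling estimates, and the flow away from criticality.

\section{The block-spin transformation}
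\label{step}

Let $b=L^3$, $Z_k(y)=\int e^{y\cdot\sigma}d\mu_k$, and $F_k=\ln Z_k$. A Hubbard-Stratonovich transformation of the top term of Eq.~(\ref{hier}) gives
\begin{equation}
Z_{k+1}(y)\propto E_z\big[Z_k(L^{-5/2}(y+z))^b\big],
\label{recZ}
\end{equation}
where $z$ is a centered Gaussian vector with variance $L^2$ per component. We drop the index $k$, mark the next level by a prime, and set $y+z=L^2x$. Then
\begin{equation}
F'(y)=\ln\av{e^{x\cdot y}}-\frac{|y|^2}{2L^2},\qquad\pi(dx)\propto e^{bF(x/\sqrt L)-L^2|x|^2/2}dx,
\label{recF}
\end{equation}
where $\av\cdot$ is the average in $\pi$. Thus $x$ is the new block spin plus an independent Gaussian of variance $L^{-2}$. We write $\av\cdot_y$ for the normalized average with the extra weight $e^{x\cdot y}$.

Decompose $F(y)=v|y|^2/2-\Phi(y)$. By symmetry the Taylor series of $\Phi$ is even and starts with $\Phi_4=p|y|^4+q|\bC(y)|^2$. Let $\mathcal B$ be the Banach space of continuous invariant real functions on $\mathbb R^6$ that are $O(|y|^4)$ at the origin, extend holomorphically to the complex ball $|y|<1/4$, and have finite norm
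\begin{equation}
\|\Phi\|=\sup_{y\in\mathbb C^6,\,|y|<1/4}|\Phi(y)|+\sup_{y\in\mathbb R^6}e^{-10|y|^2}|\Phi(y)|.
\end{equation}
Below, $c$ and $C$ are positive constants independent of $L$ and $f_0$, while $C_L$ may depend on both. We always take $L$ large. For $\Phi^L(x)=L^2\Phi(x/\sqrt L)$, Cauchy's estimates give
\begin{equation}
|\Phi^L(x)|\le C\|\Phi\|\,|x|^4e^{10|x|^2/L},\qquad\Phi^L=\Phi_4+O(\|\Phi\|/L).
\label{cauchy}
\end{equation}
The second relation holds on any fixed ball, together with three derivatives.

We need a weak-coupling class of functions and a strong-coupling one. With $\Omega(y)=\min(|y|^4,|y|^2)$, they are
\begin{align}
\mathcal W_u:&\quad\|\Phi-uQ_\kappa\|\le Bu^2,\qquad\Phi\ge\tfrac12(1-\kappa)u\,\Omega\qquad(0<u\le\varepsilon),\\
\mathcal S:&\quad\|\Phi\|\le A,\qquad\Phi\ge\Omega/A,\qquad q\ge1/A.
\end{align}
The constants are chosen in the order $B,\varepsilon,A,L_0$. We take $B\varepsilon$ so small that $p/u$ and $q/u$ are bounded away from zero in $\mathcal W_u$. The class $\mathcal S$ is closed and convex, and for its members we set $u=1$. In both classes
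\begin{equation}
\pi(dx)\propto e^{\tau|x|^2/2-Mw(x)}dx,\qquad w(x)\ge c\min(|x|^4,L|x|^2),
\label{pi}
\end{equation}
with $\tau=L^2(v-1)$, $M=Lu$, and $w=\Phi^L/u$. If $\bar v=\av{|x|^2}/6$, the new variables are
\begin{equation}
v'=\bar v-L^{-2},\qquad\Phi'(y)=\tfrac12\bar v|y|^2-\ln\av{e^{x\cdot y}}.
\end{equation}
The one-site distribution $\mu_0$ also has the form (\ref{pi}), with $w=Q_\kappa$, $M=f_0/16$, and $\tau=-r-r_0$. We count it as an initial step with output $(v_0,\Phi_0)$, in which the shift $L^{-2}$ is absent. A step is called \emph{tuned} if $v'\in J\equiv[1/2,2]$.

Tuned steps will be compared with reference distributions $\pi_{M,v}$ of variance $v\in J$. For $0<M<\infty$ these are given by Eq.~(\ref{pi}) with $w=Q_\kappa$. For $M=0$ we take the Gaussian, and for $M=\infty$ the uniform distribution on $\mathcal P_{\sqrt{6v}}$. Let $\Phi_{M,v}$ be the corresponding functions $\Phi'$. The following inequality is proved in App.~\ref{onesite}, and is the only place where $\kappa\le1/3$ is needed. We write $(a)_k=a(a+1)\cdots(a+k-1)$.

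\emph{Lemma 1. For $0<M\le\infty$ we have $\Phi_{M,v}(y)>0$ for real $y\ne0$, and $p,q>0$. For $\Phi_{\infty,1}$,}
\begin{equation}
p=1/80,\qquad q=3/20.
\label{pq}
\end{equation}
\emph{For $0\le M\le\infty$ the moments of $\pi_{M,v}$ satisfy $\av{|x|^{2k}}\le(3)_k(2v)^k$.}

Next we describe the tuned distributions. Let $\varsigma=\sd(|x|^2)$, where $\sd$ is the standard deviation in $\pi$.

\emph{Lemma 2. Given $M$ and $w$ as above, each $v'\in J$ is obtained for exactly one $\tau$, and $|\tau|\le C(1+M)$. For a tuned step there is an $R\in[1,4]$ such that, with $d(x)={\rm dist}(x,\mathcal P_R)$,}
\begin{equation}
c\le(1+M)\varsigma^2\le C,\qquad c\varsigma^2\le\av{|\bC|^2}\le C\varsigma^2,\qquad\av{d^8}\le C\varsigma^8,\qquad\av{e^{|x|^2/3\bar v}}\le C.
\label{conc}
\end{equation}
\emph{If $M\ge\varepsilon/81$, then also $\av{e^{4|x|^2}}\le C$. Along any sequence of tuned steps with $L\to\infty$, $M\to M_\infty\in[0,\infty]$, and $v'\to v$, the distribution $\pi$ converges weakly to $\pi_{M_\infty,v}$. If $M_\infty=\infty$ and the quartic part of $w$ tends to $p|x|^4+q|\bC|^2$, then}
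\begin{equation}
M\varsigma^2\to\frac1{2p},\qquad M\av{|\bC|^2}\to\frac1q.
\label{laplace}
\end{equation}

\emph{Proof.} A uniform statement that failed would fail along a sequence with $L\to\infty$ on which $M$, $v'$, and the quartic part of $w$ converge. It is enough to study such sequences. The variance is continuous and strictly increasing in $\tau$. We can therefore locate the tuned value by computing the limiting variance at fixed $\tau$, or at fixed $\tau/M$.

If $M_\infty=0$, fix $\tau<0$. Since $w\ge0$, dominated convergence gives a Gaussian limit. Hence the tuned $\tau$ tends to $-1/v$.

If $0<M_\infty<\infty$, the step is either the initial one or has $u\to0$, so $w\to Q_\kappa$. The lower bound in Eq.~(\ref{pi}) dominates the density by a Gaussian of any prescribed width. Hence the tuned $\tau$ and the density converge to those of $\pi_{M_\infty,v}$. In these two cases $\varsigma$ and $\av{|\bC|^2}$ have positive limits, and the bounds follow.

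If $M_\infty=\infty$, put $\tau=Mt$ with $t>0$. Every $G$ orbit contains a point with $x_1=(0,0,s)$ and $x_2=(z_1,z_2,0)$, where $s\ge|z|$. By the singular-value decomposition, integrals of invariant functions reduce to integrals with weight $s(s^2-|z|^2)\,ds\,d^2z$. The function $w-t|x|^2/2$ converges locally, with three derivatives, to
\[
p(s^2+|z|^2)^2+qs^2|z|^2-\tfrac12t(s^2+|z|^2).
\]
This has a unique minimum, at $s^2=t/4p$ and $z=0$, and the minimum is nondegenerate. By Eq.~(\ref{pi}) the same is eventually true of $w-t|x|^2/2$. Its minimum is at a point $(R,0)$, because it is even in $z$, and it exceeds its minimal value by at least $cd^2$ everywhere. Laplace's method now shows that the tuned $t$ tends to $24pv$, and gives all the remaining statements. $\square$

By Lemma 1 the Laplace transform $Z$ of a reference distribution is at most $e^{|y|^2}$ for real $y$. For complex $y$ with $|y|\le1/4$, it follows that
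\[
|Z(y)-1|\le\tfrac12Z(\sqrt2\,{\rm Re}\,y)+\tfrac12Z(\sqrt2\,{\rm Im}\,y)-1<\tfrac14 .
\]
By Lemma 2, every tuned step then has $|\av{e^{x\cdot y}}-1|\le1/2$ on this ball.

\emph{Lemma 3. The constants can be chosen so that a tuned step gives $\Phi'\in\mathcal W_{u'}$ with $u'\ge M/81$ if $M<\varepsilon/81$, and $\Phi'\in\mathcal S$ otherwise. Along a sequence as in Lemma 2 with $M\ge\varepsilon/81$, we have $\|\Phi'-\Phi_{M_\infty,v}\|\to0$.}

\emph{Proof.} The first case is perturbative. It is treated in App.~\ref{weak}, where $B$ and $\varepsilon$ are fixed. In the second case the bound on $\av{e^{4|x|^2}}$ gives, for real $y$,
\begin{equation}
0\le\ln\av{e^{x\cdot y}}\le C+|y|^2/16.
\label{tail}
\end{equation}
It also makes the Laplace transforms converge locally uniformly in $\mathbb C^6$. This proves convergence in norm, and shows that $\Phi'\ge|y|^2/8$ outside a fixed ball.

Applied to the reference distributions themselves, this argument shows that the functions $\Phi_{M,v}$ with $\varepsilon/81\le M\le\infty$ and $v\in J$ form a compact subset of $\mathcal B$. By Lemma 1 we can choose $A\ge8$ so that all of them satisfy $\|\Phi\|\le A/2$, $\Phi\ge2\Omega/A$, and $q\ge2/A$. Convergence in norm implies uniform convergence of $\Phi'/\Omega$ on any fixed ball. Hence $\Phi'\in\mathcal S$ for large $L$. $\square$

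Finally we linearize a tuned step. Let $h$ be invariant, with $|h|\le Ce^{|x|^2/32}$ everywhere and two derivatives bounded by $C$ on $|x|\le5$. At a point of $\mathcal P_R$ the gradient of $h$ is fixed by the stabilizer of that point, and so it is radial. Thus $h={\rm const}+l|x|^2+O(d^2e^{|x|^2/32})$ with $|l|\le C$. Equation~(\ref{conc}) and the Schwarz inequality give
\begin{equation}
\sd(h-l|x|^2)\le C\varsigma^2,\qquad\sd(h)\le C\varsigma.
\label{sdh}
\end{equation}

A variation $(\delta v,\delta\Phi)$ changes the exponent in Eq.~(\ref{pi}) by $D=L^2\delta v|x|^2/2-L\,\delta\Phi^L$. If $\mathcal K_y(x)$ is the $G$ average of $e^{x\cdot y}$, then
\[
\delta v'=\tfrac16\Cov(|x|^2,D),\qquad\delta\ln\av{e^{x\cdot y}}=\Cov(\mathcal K_y,D)/\av{\mathcal K_y}.
\]
Equation~(\ref{sdh}) applies to $e^{-8|y|^2}\mathcal K_y$, so that $\|\delta\Phi'\|\le C\varsigma\sd(D)$. It also applies to $\delta\Phi^L/\|\delta\Phi\|$. Therefore $D=l|x|^2+D_1$, with $l=L^2\delta v/2+O(L\|\delta\Phi\|)$ and $\sd(D_1)\le CL\varsigma^2\|\delta\Phi\|$. Since $6\delta v'=l\varsigma^2+O(\varsigma\sd(D_1))$, we obtain
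\begin{align}
\delta v'&=\Lambda\,[\delta v+O(\|\delta\Phi\|/L)],\qquad\Lambda=L^2\varsigma^2/12\ge cL,\label{lin1}\\
\|\delta\Phi'\|&\le C|\delta v'|+CL\varsigma^3\|\delta\Phi\|.\label{lin2}
\end{align}
For a sufficiently large constant $A_1$, every tuned step thus preserves the cone $\|\delta\Phi\|\le A_1|\delta v|$. Inside this cone it multiplies $\delta v$ by $\Lambda[1+O(1/L)]$. In the initial step a variation of $r$ has $D=-|x|^2\delta r/2$. Denoting $r$ derivatives by a dot, we see that $(\dot v_0,\dot\Phi_0)$ lies in the cone and that $\dot v_0<0$.

\section{The planar fixed point}
\label{FP}

We treat the expanding variable backward and the other one forward, as is customary in hyperbolic dynamics. Given $(v',\Phi)\in J\times\mathcal S$, Lemma 2 determines $\tau=O(L)$, and hence $v=1+O(1/L)\in J$. Lemma 3 gives $\Phi'\in\mathcal S$. So $(v',\Phi)\mapsto(v,\Phi')$ maps the complete convex set $J\times\mathcal S$ into itself. Here $M=L$, and Eqs.~(\ref{lin1}) and (\ref{lin2}) become
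\begin{equation}
|\delta v|\le CL^{-1}(|\delta v'|+\|\delta\Phi\|),\qquad\|\delta\Phi'\|\le C|\delta v'|+CL^{-1/2}\|\delta\Phi\|.
\label{cross}
\end{equation}
Integrating along segments, we find that the map is a contraction in the norm $\sqrt L|v|+\|\Phi\|$, with ratio $\theta\le CL^{-1/2}\le1/4$. Its unique fixed point $(v_*,\Phi_*)$ is a FP of the RG transformation. It does not depend on $\kappa$, because the classes $\mathcal S$ are nested as $A$ increases. Lemma 3 gives $(v_*,\Phi_*)\to(1,\Phi_{\infty,1})$ as $L\to\infty$. We show below that the FP is a limit of the $F_k$, so it corresponds to a probability distribution $\mu_*$. This gives (i).

We now turn to stability. In the coordinates $(\xi,\delta\Phi)$, with $\xi=\delta v'$, the linearization on $\mathbb R\oplus\mathcal B$ at the FP is
\begin{equation}
T_*(\xi,\delta\Phi)=\big(\Lambda\xi+\mathsf m(\varphi\xi+\mathsf N\delta\Phi),\ \varphi\xi+\mathsf N\delta\Phi\big).
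\label{block}
\end{equation}
By Eqs.~(\ref{lin1}) and (\ref{lin2}), the functional $\mathsf m$ and the vector $\varphi$ have norm at most $C$, and $\|\mathsf N\|\le CL^{-1/2}$. A complex number $z$ with $|z|>2\|\mathsf N\|$ is in the spectrum exactly when
\[
z=\Lambda+\mathsf m\varphi+\mathsf m\mathsf N(z-\mathsf N)^{-1}\varphi.
\]
The last two terms are bounded by $C$. By Rouch\'e's theorem there is a single, simple root $\lambda_t=\Lambda+O(1)$. Equations~(\ref{pq}) and (\ref{laplace}) give $L\varsigma^2\to40$, and so $\lambda_t/L\to10/3$. The left eigenvector is
\[
\xi+\mathsf m\mathsf N(\lambda_t-\mathsf N)^{-1}\delta\Phi=\Lambda\delta v+O(\|\delta\Phi\|),
\]
which is comparable to $\Lambda\delta v$ on the cone.

The eigenvalues are real for the following reason. Set $h(x)=\delta F(x/\sqrt L)$. Up to an additive constant, $T_*$ acts on $h$ as $b$ times the Markov operator $(Ph)(x')=\av h_{x'/\sqrt L}$. This operator is self-adjoint with respect to the marginal of the symmetric measure $e^{x\cdot x'/\sqrt L}\pi(dx)\pi(dx')$. By Lemma 2, $h$ is square integrable in this marginal. An eigenvector of $T_*$, with its mean subtracted, is therefore an eigenvector of a self-adjoint operator. This completes (ii).

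We next determine the critical trajectories. Let $I_n$ be the set of $r$ for which $v_0,\dots,v_n\in J$. We claim that $I_n$ is a compact interval, which $v_n$ maps onto $J$ with $\dot v_n<0$. This is clear for $n=0$. Assume it for $n$. By Lemma 3, $\Phi_n$ belongs to one of our classes throughout $I_n$. At the left end of $I_n$ we have $\tau=L^2$, and at the right end $\tau=-L^2/2$. Tuned values are only $O(L)$, so $v_{n+1}>2$ at the left end and $v_{n+1}<1/2$ at the right end. The cone property gives $\dot v_{n+1}<0$ wherever $v_{n+1}\in J$, and the claim follows.

Since $|\dot v_n|$ grows exponentially, the intervals $I_n$ shrink to a single point $r_c$. Each weak-coupling step multiplies $u$ by at least $L/81\ge2$. Hence there is a $k_0$, independent of $r$, such that $\Phi_k\in\mathcal S$ and $F_k\le C+|y|^2/16$ whenever $k_0\le k\le n$ and $r\in I_n$.

For $r\in I_n$ and $k_0\le k<n$, put $\Delta_k=\sqrt L|v_{k+1}-v_*|+\|\Phi_k-\Phi_*\|$. The contraction property reads
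\[
\sqrt L|v_k-v_*|+\|\Phi_{k+1}-\Phi_*\|\le\theta\Delta_k .
\]
Thus $\Delta_k\le\theta(\Delta_{k-1}+\Delta_{k+1})$ for $k_0<k<n-1$. The two end terms are at most $C_L$. Summing over $k$, we get
\begin{equation}
\sum_{k=k_0}^{n-1}\Delta_k\le C_L,
\label{sum}
\end{equation}
uniformly in $n$ and $r\in I_n$. At $r_c$ this proves that $(v_k,\Phi_k)\to(v_*,\Phi_*)$, for every $f_0>0$.

Equation~(\ref{sum}) also controls the growth of derivatives. The linearization $T_k$ of step $k$ is given by the averages $\av D_y$. Along a segment in $J\times\mathcal S$, the derivative of such an average is a covariance of two functions bounded by $C_Le^{|x|^2/32}$. By Eq.~(\ref{conc}) it is at most $C_Le^{4|y|^2}$. Therefore $\|T_k-T_*\|\le C_L\Delta_k$. Now evaluate the left eigenvector of $T_*$ on $(\dot v_k,\dot\Phi_k)$. Each step multiplies the result by $\lambda_t[1+O(C_L\Delta_k)]$, and the cone property keeps this factor away from zero. It follows that
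\begin{equation}
|\dot v_n|\asymp\lambda_t^n\qquad\text{uniformly on }I_n.
\label{growth}
\end{equation}

\section{The critical exponents}
\label{crit}

Since $v_n(r_c)\to v_*$, which is interior to $J$, Eq.~(\ref{growth}) places both ends of $I_n$ at distance $\asymp\lambda_t^{-n}$ from $r_c$. Hence $|r-r_c|\asymp\lambda_t^{-n}$ for $r\in I_n\setminus I_{n+1}$ and large $n$. Such a trajectory leaves $J$ with $v_{n+1}<1/2$ if $r>r_c$, and with $v_{n+1}>2$ if $r<r_c$. We include $r\notin I_0$ by allowing $n=-1$. In App.~\ref{away} we prove that, for $j\ge1$,
\begin{align}
v_{n+1+j}&\le CL^{-2j}&&\text{if }v_{n+1}<1/2,\label{HT}\\
v_{n+1+j}&\ge cL^{j}&&\text{if }v_{n+1}>2,\label{LT}\\
v_{n+j}&\le CL^{j}&&\text{for all }r\in I_n,\ n\ge k_0.\label{UB}
\end{align}
The sequence $L^{2K}v_K$ is nondecreasing, because the top term of $-\mathcal H_K$ increases with the modulus of the total spin. For $r>r_c$ we thus find $\chi<\infty$, and $\chi\asymp L^{2n}$ when $n\ge0$. For $r<r_c$ we find $\bar\sigma>0$, and $\bar\sigma^2\asymp L^{-n}$ when $n\ge k_0$. At $r_c$ the $v_K$ are bounded, so $\bar\sigma=0$. This proves Eq.~(\ref{exps}).

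To exclude a latent heat, let $\mathcal F_K(r)$ be the logarithm of the partition function divided by the volume $b^K$. Its limit $\mathcal F$ is convex in $r$. Appendix~\ref{away} gives $0\le\mathcal F-\mathcal F_n\le Cb^{-n}$ on $I_n$ for $n\ge k_0$. On $I_{k+1}$,
\[
\dot{\mathcal F}_{k+1}-\dot{\mathcal F}_k=b^{-k}\av{\dot F_k(x/\sqrt L)}=O\big(C_L(\lambda_t/b)^k\big).
\]
These bounds are summable and each $\dot{\mathcal F}_k$ is continuous, so the oscillation of $\dot{\mathcal F}_n$ over $I_n$ tends to zero. Compare the two chords of $\mathcal F$ from $r_c$ to the ends of $I_n$. By convexity, the jump of $\dot{\mathcal F}$ at $r_c$ is at most this oscillation plus $C_L(\lambda_t/b)^n$. The jump is therefore zero, which completes (iii).

We now consider the magnetic exponents. Let $\mathbf c_k(y)$ be the expectation of $\sum_i\bC(i)$ in a block of side $L^k$, with a field $y$ coupled to its rescaled total spin. Given the auxiliary variable $x$, the $b$ subblocks of a block are independent and feel the field $x/\sqrt L$. Hence
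\begin{equation}
\mathbf c_{k+1}(y)=b\,\av{\mathbf c_k(x/\sqrt L)}_y.
\label{recc}
\end{equation}
The function $\mathbf c_k$ transforms under $G$ in the same representation $\mathcal D$ as $\bC$. Therefore $\mathbf c_k=a_k\bC+\tilde{\mathbf c}_k$, with $\tilde{\mathbf c}_k=O(|y|^4)$. Dropping the index, Eq.~(\ref{recc}) becomes $\mathbf c'=L^2\av{\mathbf B}_y$ with $\mathbf B=a\bC+\tilde{\mathbf c}^L/L$. Its quadratic part gives $a'=L^2\av{\mathbf B\cdot\bC}/6$.

By symmetry, $\av{\mathbf Be^{x\cdot y}}=\av{\mathcal K^{\mathcal D}_y\mathbf B}$, where $\mathcal K^{\mathcal D}_y(x)=\int_Gdg\,\mathcal D(g)e^{gx\cdot y}$. Each planar point is fixed by a reflection in O(2), for which $\mathcal D=-1$. So both $\mathbf B$ and $\mathcal K^{\mathcal D}_y$ vanish on $\mathcal P_R$, and
\[
|\mathbf B|\le C(|a|+\|\tilde{\mathbf c}\|/L)\,d\,e^{|x|^2/32},\qquad|\mathcal K_y^{\mathcal D}|\le Cd\,e^{|x|^2/32+8|y|^2}.
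\]
Using Eq.~(\ref{conc}) we obtain
\begin{equation}
a'=\Lambda_H[a+O(\|\tilde{\mathbf c}\|/L)],\qquad\|\tilde{\mathbf c}'\|\le C\Lambda_H(|a|+\|\tilde{\mathbf c}\|/L),\qquad\Lambda_H=\tfrac16L^2\av{|\bC|^2}.
\end{equation}
A cone $\|\tilde{\mathbf c}\|\le A_2a$ is thus preserved. The same estimates with $\mathbf B=\bC$ show that $\mathbf c_0$ lies in it. At the FP the map has the form (\ref{block}), now with $\|\mathsf N\|\le C$. Its leading eigenvalue is $\lambda_H=\Lambda_H+O(1)$, and Eqs.~(\ref{pq}) and (\ref{laplace}) give $\lambda_H/L\to1/(6q)=10/9$. The argument that led to Eq.~(\ref{growth}) gives $a_k\asymp\lambda_H^k$ at $r_c$.

If the smallest common block of $i$ and $j$ has side $L^{k+1}$, then
\begin{equation}
\av{\bC(i)\cdot\bC(j)}=b^{-2k}E|\mathbf c_k(y_k)|^2.
\end{equation}
The random fields are generated from the top: $y_K=0$, and $y_k=x/\sqrt L$, with $x$ drawn from the average $\av\cdot_{y_{k+1}}$ of step $k$. Jensen's inequality and Eq.~(\ref{conc}) give
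\[
E[e^{20|y_k|^2}\mid y_{k+1}]\le\av{e^{|x|^2/16}}_{y_{k+1}}^{320/L}\le(Ce^{4|y_{k+1}|^2})^{320/L}.
\]
By induction $Ee^{20|y_k|^2}\le2$. Thus $E|\mathbf c_k(y_k)|^2\le Ca_k^2$, and the on-site term $\av{|\bC(i)|^2}$ is bounded as well.

For the lower bound, note that $|y_{k+1}|\le1$ with probability at least $1/2$. In that event the density of $x$ relative to $\pi$ is at least $c$ on $|x|\le5$. For $k\ge k_0$, the contribution of this ball to $\av{|\mathbf B|^2}$ is at least $ca_k^2\varsigma^2$, by Eq.~(\ref{conc}). Hence $E|\mathbf c_k(y_k)|^2\asymp a_k^2$, which proves Eq.~(\ref{mag}). The magnetic susceptibility is at most $C_L\sum_k(\lambda_H^2/b)^k<\infty$. This proves (iv). If $\gamma_H$ is defined by the scaling relation $\gamma_H=\nu(2-\eta_H)$, it is negative, as predicted in Ref.~\cite{DPV}.

The extension to $1/3<\kappa<1$ needs only the case $M=\infty$ of Lemma 1, which does not involve $\kappa$. Choose $A$ using the functions $\Phi_{\infty,v}$ alone. For large $f_0$ the tuned initial distribution is arbitrarily close to $\pi_{\infty,v}$, in the sense of Lemmas 2 and 3. Then $\Phi_0\in\mathcal S$, all later steps have $M=L$, and the rest of the argument is unchanged.

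We finally discuss the symmetry
\begin{equation}
(f_0,g_0)\to(f_0+g_0,-g_0),
\label{dual}
\end{equation}
which in the translation-invariant theory is violated at three loops \cite{DPV}. Invariant functions depend only on $\rho=|\sigma|^2$ and $X$, and Eq.~(\ref{dual}) replaces $X$ by $1-X$ in the potential. In terms of the singular values $\sqrt\rho\cos\vartheta$ and $\sqrt\rho\sin\vartheta$, we have $X=\cos^22\vartheta$. The Lebesgue measure becomes a multiple of $\rho^2d\rho\,dX$, and
\[
|\nabla\rho|^2=4\rho,\qquad\nabla\rho\cdot\nabla X=0,\qquad|\nabla X|^2=16X(1-X)/\rho.
\]
The reflection $X\to1-X$ thus preserves both the measure and the Dirichlet form on invariant functions. It therefore commutes with Gaussian convolution.

Now $Z_0$ is obtained from the one-site density by a Gaussian convolution and multiplication by radial functions. The recursion (\ref{recZ}) involves only dilations, powers, and Gaussian convolutions. So, for every $L$ and $k$, the functions $Z_k$ of the two models differ only by this reflection, and their partition functions and variances coincide. The image of $\mu_*$ is a stable FP concentrated near the chiral states $X=0$. Statement (iii) holds for it, with the same $\nu$, for all $f_0>0$ and $0<g_0/f_0\le1/2$.

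In conclusion, the hierarchical version of Hamiltonian (\ref{LGW}) with large blocks has a planar universality class, and the couplings relevant to $^3$He belong to it. The question left open is whether this FP survives the passage to a translation-invariant kinetic term.

\appendix

\section{The one-site inequality}
\label{onesite}

Here we prove Lemma 1. The moment bounds are of the type that Newman \cite{Newman} derived from the Lee-Yang property. We obtain them directly, using in one step the familiar device of duplicate variables.

For $0<M<\infty$ we rescale $\sigma$ so that its density is proportional to $e^{-r\rho-Q_\kappa}$, with $r$ an arbitrary real number. Let $E$ be the expectation and $z=\kappa\rho^2$. Given $\rho$, the variable $X$ has density proportional to $e^{zX}$ on $[0,1]$. The density of $\rho$ is proportional to
\begin{equation}
\rho^2e^{-U(\rho)},\qquad U=r\rho+\rho^2-\ln\frac{e^z-1}z.
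\end{equation}

\emph{Preliminary bounds.} Put $e(z)=E[X|\rho]-\frac12=\frac12\mathcal L(z/2)$, where $\mathcal L(u)=\coth u-1/u=I_{3/2}(u)/I_{1/2}(u)$ is the Langevin function. Its concavity gives $e'\le1/12$. The Bessel recurrence and $I_{7/2}<I_{5/2}$ give
\[
\frac u{\mathcal L(u)}\ge3+\frac{u^2}{5+u}\ge\frac{2u}3+\frac{25}{12}.
\]
The second inequality is equivalent to $4u^2-29u+55\ge0$, which holds because the discriminant is negative. Therefore
\begin{equation}
0<e(z)\le\frac{3z}{4z+25}.
\label{ebound}
\end{equation}
We have $U''=2-\kappa(1+2e+4ze')\ge2-\kappa(1+z/2)$. Since $\ln(1-e^{-z})$ is concave in $\rho$, also $U''\ge2-\kappa(2+2/z)$. Using the first bound for $z\le10/3$ and the second otherwise,
\begin{equation}
U''\ge2-8\kappa/3\ge10/9.
\label{convex}
\end{equation}
Let $m_k=E\rho^k$ and $\xi_k=m_{k+1}/m_k$, which increases with $k$. Integration by parts gives $(k+3)/\xi_k=E[\rho^{k+1}U']/m_{k+1}$. This increases with $k$, because $U'$ is increasing. Hence
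\begin{equation}
\xi_k\le(k+3)m_1/3,\qquad m_k\le(3)_k(m_1/3)^k.
\label{radial}
\end{equation}
This is the moment bound of Lemma 1. It is evident for $M=0$ and $M=\infty$.

\emph{Reduction to a planar direction.} By symmetry we may take $y\cdot\sigma=\sqrt2\,{\rm Re}(y_1\psi_1-iy_2\psi_2)$, with $y_1,y_2\ge0$ and $y_1^2+y_2^2=|y|^2$. By phase invariance its moment of order $2k$ is a fixed multiple of $E|y_1\psi_1-iy_2\psi_2|^{2k}$. Expanding the density in powers of $|\psi\cdot\psi|^2$ shows that every monomial in $\psi$ and $\psi^*$ has nonnegative expectation. Replacing $-i$ by 1 can therefore only increase this moment, and it makes $y$ planar. So it is enough to consider planar $y$.

For a planar unit vector, $E(y\cdot\sigma)^{2k}=ET^k/(2k+1)$. Here $T=|\sigma_1|^2=\rho(1+\sqrt X\cos\alpha)/2$, with $\alpha$ uniform and independent of $\rho$ and $X$. Let $P_k(X)$ be the $\alpha$ average of $(1+\sqrt X\cos\alpha)^k$, normalized by $\int_0^1P_k\,dX=1$. Fixing the constants by the Gaussian case, we get
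\begin{equation}
E(y\cdot\sigma)^{2k}=\frac{(2k-1)!!}{2^k}R_k,\qquad R_k=\frac{ET^k}{(3/2)_k}=\frac{E[\rho^kP_k(X)]}{(3)_k},
\end{equation}
with $R_1=m_1/3$ equal to twice the variance. The inequalities $\Phi_{M,v}>0$ and $p>0$ follow if
\begin{equation}
R_k<R_1^k\qquad\text{for all }k\ge2.
\label{goal}
\end{equation}
On $\mathcal P_1$ we have $ET^k=\binom{2k}k4^{-k}$. This gives $P_k(1)=(k+1)(k+2)/(4k+2)$. For $M=\infty$, where the reduction holds by passing to the limit, it gives $R_k/R_1^k=3^k/[k!(2k+1)]$. This equals $9/10$ for $k=2$ and decreases with $k$, so Eq.~(\ref{goal}) holds in that case.

For unit vectors, the $G$ average of $(y\cdot\sigma)^4$ is
\[
\tfrac1{16}+\tfrac1{20}\big[X(y)-\tfrac12\big]\big[X(\sigma)-\tfrac12\big].
\]
Indeed, it is affine in each $X$, its spherical average in either variable is $1/16$, and it equals $3/40$ when both vectors are planar. Hence $q=E[\rho^2(X-\frac12)]/120>0$. On $\mathcal P_{\sqrt6}$ we find $q=3/20$ and $p=(3-\frac{27}{10})/24=1/80$.

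It remains to prove Eq.~(\ref{goal}) for finite $M$. The polynomial $P_k$ has nonnegative coefficients, so $G_k(z)=E[P_k(X)|\rho]$ increases with $z$. By convexity $[P_k(1)-P_k(X)]/(1-X)$ increases with $X$. Its mean with weight $(1-X)e^{zX}$ is therefore at least its mean at $z=0$. This is the inequality
\begin{equation}
G_k(z)\le1+2[P_k(1)-1]\,e(z).
\label{Gk}
\end{equation}

\emph{The cases $k=2,3,4$.} By Eq.~(\ref{radial}) it suffices to show that
\begin{equation}
E[\rho^kG_k]<\tfrac13(k+2)E[\rho^{k-1}\rho'],
\label{dup}
\end{equation}
where $\rho'$ is an independent copy of $\rho$. We prove this conditionally on $s=\rho+\rho'$, and denote the conditional average by a bar.

Write $\rho=s(1+t)/2$ and $a=10s^2/9$. The density of $t\in[-1,1]$ is proportional to $(1-t^2)^2\Psi(t)$, where $\Psi=e^{-U(\rho)-U(\rho')}$ is even. By Eq.~(\ref{convex}), $-\Psi'/\Psi\ge at/2$ for $t\ge0$. In particular $\Psi$ decreases with $|t|$, and Chebyshev's inequality gives $\overline{t^4}\le\overline{t^2}/3$, the value for constant $\Psi$. Integrating the derivative of $t(1-t^2)^3\Psi$, we obtain
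\[
1-7\,\overline{t^2}\ge\tfrac12a\big(\overline{t^2}-\overline{t^4}\big)\ge\tfrac13a\,\overline{t^2},\qquad\text{so that}\qquad\overline{t^2}\le\frac3{21+a}.
\]
The ratio $\Gamma_k=\frac13(k+2)\overline{\rho^{k-1}\rho'}/\overline{\rho^k}$ then satisfies
\begin{align*}
\Gamma_2&=\frac43\,\frac{1-\overline{t^2}}{1+\overline{t^2}}\ge1+\frac a{3(24+a)},\\
\Gamma_3&=\frac53\,\frac{1-\overline{t^2}}{1+3\overline{t^2}}\ge1+\frac{2a}{3(30+a)},\\
\Gamma_4&=2\,\frac{1-\overline{t^4}}{1+6\overline{t^2}+\overline{t^4}}\ge1+\frac a{40+a}.
\end{align*}

For $k\le4$ the mean of $z$ with weight $\rho^k$ is at most $\kappa\overline{\rho^6}/\overline{\rho^4}$. The ratio of the even parts of $(1+t)^6$ and $(1+t)^4$ increases with $t^2$. By Chebyshev's inequality again, $\overline{\rho^6}/\overline{\rho^4}$ is at most its value $28s^2/55$ for constant $\Psi$. The weighted mean of $z$ is thus at most $42a/275$, which is less than $5a/32$. The right-hand side of Eq.~(\ref{ebound}) is increasing and concave, so
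\[
\overline{\rho^ke}\,/\,\overline{\rho^k}<\frac{3a}{4(40+a)}.
\]
The coefficient $2[P_k(1)-1]$ equals $2/5$, $6/7$, $4/3$ for $k=2,3,4$. By Eq.~(\ref{Gk}), $\overline{\rho^kG_k}/\overline{\rho^k}-1$ is then strictly less than $a/(40+a)$ times $3/10$, $9/14$, $1$, respectively. In each case it is less than $\Gamma_k-1$, which proves Eq.~(\ref{dup}).

\emph{The cases $k\ge5$.} We show that $R_{k-1}/R_k\ge3/m_1$, and Eq.~(\ref{goal}) follows by induction. Put $\lambda=2(1-\kappa)$, so that $\lambda\ge4\kappa$. Integration by parts in $\sigma_1$ gives
\[
(k+\tfrac12)ET^{k-1}=E[T^k(r+\lambda\rho)]+4\kappa E[T^{k-1}|\bC|^2].
\]
Since $G_k$ is increasing, $E[T^k\rho]/ET^k\ge\xi_k$. Hence $R_{k-1}/R_k\ge r+\lambda\xi_k$. The density of $\rho$ is proportional to $e^{-r\rho-\lambda\rho^2/2}(1-e^{-z})$. Integration by parts in $\rho$ gives, for $j\ge1$,
\begin{equation}
r+\lambda\xi_j=\frac{E[\rho^{j-1}(j+\zeta)]}{m_j},\qquad\zeta=\frac{2z}{e^z-1}\ge\max(0,2-z).
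\end{equation}
If $\xi_{k-1}\le km_1/3$, the case $j=k$ gives $r+\lambda\xi_k\ge k/\xi_{k-1}\ge3/m_1$. Otherwise $\xi_k>5m_1/3$, while $\xi_1\le4m_1/3$ by Eq.~(\ref{radial}). The case $j=1$ then gives
\[
r+\lambda\xi_k\ge\frac3{m_1}-\kappa\xi_1+\frac{\lambda m_1}3\ge\frac3{m_1}+\frac{(\lambda-4\kappa)m_1}3\ge\frac3{m_1}.
\]
This completes the proof of Lemma 1.

\section{The weak-coupling steps}
\label{weak}

Here we prove the first case of Lemma 3. Let $W=Mw\ge0$. For $L\ge B$, Eq.~(\ref{cauchy}) gives
\[
|W-MQ_\kappa|\le CLBu^2|x|^4e^{10|x|^2/L}\le CM^2|x|^4e^{10|x|^2/L}.
\]
In the initial step this difference is zero. No constant in this appendix depends on $B$ or $\varepsilon$.

For $s=-1/\tau\in[1/3,3]$ we have $\bar v=s+O(M)$. So, for small $M$, the tuned $s$ lies in this interval. Let $E_y$ be the Gaussian average of variance $s$, with the extra weight $e^{x\cdot y-s|y|^2/2}$. Then
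\[
\ln\av{e^{x\cdot y}}=\tfrac12s|y|^2+\ln E_ye^{-W}-\ln E_0e^{-W}.
\]
For real $y$ we have $0\le\ln E_ye^{-W}+E_yW\le\frac12E_yW^2$. On the complex ball we use $|e^{-W}-1+W|\le W^2/2$. Together these show that $\ln E_ye^{-W}+ME_yQ_\kappa$ has norm at most $CM^2$. Moreover, $E_yQ_\kappa$ equals $s^4Q_\kappa(y)$ plus terms of degree at most two. Hence
\[
\|\Phi'-u'Q_\kappa\|\le CM^2,\qquad u'=s^4M\in[M/81,81M].
\]
We fix $B=81^2C$, which gives the first condition of $\mathcal W_{u'}$.

For the second condition, let $D$ be a constant. For large $L$, Eq.~(\ref{pi}) gives $W\ge M(D|x|^2-CD^2)$. If $6MD\le1$, a Gaussian integration yields $\ln E_ye^{-W}\le CMD^2-s^2MD|y|^2/2$. Since $\ln E_0e^{-W}\ge-CM$,
\[
\Phi'(y)\ge M\big[\tfrac12(s^2D-C)|y|^2-C(1+D^2)\big].
\]
Choose $D$, and then $Y\ge1$, so that this is at least $81M|y|^2\ge u'\Omega$ for $|y|\ge Y$. For $|y|\le Y$ the norm estimate gives $\Phi'\ge(1-\kappa-C_YB\varepsilon)u'|y|^4$. This is at least $\frac12(1-\kappa)u'\Omega$ once $\varepsilon$ is small enough.

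\section{The flow away from criticality}
\label{away}

If $Z\le e^{\theta|y|^2/2}$ with $\theta<1$, the right-hand side of Eq.~(\ref{recZ}) satisfies
\begin{equation}
1\le E_z\big[Z(L^{-5/2}(y+z))^b\big]\le(1-\theta)^{-3}e^{\tilde\theta|y|^2/2},\qquad\tilde\theta=\frac\theta{L^2(1-\theta)}.
\label{gauss}
\end{equation}

\emph{Proof of Eq.~(\ref{HT}).} Let $\av\cdot_+$ be the average (\ref{pi}) for the step that produces $v_{n+1}$, with $\tau$ raised until $v'=1/2$. Raising $\tau$ increases the mean of every increasing function of $|x|$. For $k\ge1$ the $G$ average of $(x\cdot y)^{2k}$ is at most $(|x||y|)^{2k}/6$. Hence
\[
Z_{n+1}(y)\le1+\tfrac16\av{\cosh(|x||y|)-1}_+.
\]
We have $(3)_k\le6\,(1/2)_k(7/4)^k$, as one checks for $k\le3$ and then by induction. By Lemma 1, the right-hand side is therefore at most $e^{7|y|^2/16}$ for a reference distribution of variance $1/2$. For large $L$ it follows that $Z_{n+1}\le e^{\theta|y|^2/2}$ with $\theta=9/10$. For bounded $y$ this uses the convergence in Lemma 2, and for large $y$ the last bound of Eq.~(\ref{conc}).

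Suppose now that $Z\le e^{\theta|y|^2/2}$ with $\theta\le9/10$. Put $\delta^2=-3\ln(1-\theta)$ and $s=\tilde\theta|y|^2/2$. Equation~(\ref{gauss}) gives $Z'\le e^{\delta^2+s}$, which is at most $e^{(1+\delta)s}$ for $s\ge\delta$. On each ray $Z'$ is a convex function of $s$, equal to 1 at the origin. So $Z'\le1+s(e^{\delta+\delta^2}-1)/\delta$ for $s\le\delta$. Thus $Z'\le e^{\theta'|y|^2/2}$ with $\theta'\le L^{-2}\theta(1+C\sqrt\theta)$. Iterating and using $v\le\theta$, we obtain Eq.~(\ref{HT}).

\emph{Proof of Eq.~(\ref{LT}).} Let $h(y)=F(y)-|y|^2/2$. Its maximum, which we call $\varrho^2/2$, is attained at some $y_0$, because the quartic potential makes $F$ subquadratic. If $v>2$, then $F\ge\ln(1+|y|^2)$, and so $\varrho\ge1/2$. Convexity of $F$ gives $F(y)\le\varrho|y|$ for $|y|\le\varrho$, and also a tangent bound at $y_0$. Hence
\[
h(y)\le\tfrac12\varrho^2-\tfrac12(\varrho-|y|)^2\quad(|y|\le\varrho),\qquad h(y)\ge\tfrac12\varrho^2-\tfrac12|y-y_0|^2.
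\]
In $\pi$, the variable $y=x/\sqrt L$ has density proportional to $e^{bh(y)}$. The probability that $|y|\le\varrho-\sqrt\varrho/4$ is therefore at most $C\varrho^6b^3e^{-b\varrho/32}\le1/4$. Removing the Gaussian part of $x$, we find that the new block spin has modulus at least $\hat\varrho=\sqrt L(\varrho-\sqrt\varrho/4)-1$ with probability at least $1/2$. In particular $v'\ge\hat\varrho^2/12$.

Cover the unit sphere by $C\hat\varrho^5$ caps of angular radius $1/\hat\varrho$. One of them carries probability at least $c\hat\varrho^{-5}$ of this event. Evaluating $h'$ at $\hat\varrho$ times its center gives
\[
\varrho'^2\ge\hat\varrho^2-1-2\ln(C\hat\varrho^5)\ge(\hat\varrho-1)^2,\qquad\text{so that}\qquad\varrho'\ge\sqrt L\,\varrho\Big(1-\frac1{2\sqrt\varrho}\Big).
\]
Thus $\varrho$ grows geometrically, and the product of the factors in parentheses is bounded below. This proves Eq.~(\ref{LT}).

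\emph{Proof of Eq.~(\ref{UB}).} For $r\in I_n$ and $n\ge k_0$ we have $Z_n\le Ce^{|y|^2/16}$. Let $\tilde Z_j$ be the result of applying the right-hand side of Eq.~(\ref{recZ}) to $Z_n$ $j$ times, without normalizing. Equation~(\ref{gauss}) gives
\[
1\le\tilde Z_j(y)\le\exp\big(Cb^j+L^{-2j}|y|^2/8\big).
\]
Since $\mathcal F_{n+j}-\mathcal F_n=b^{-n-j}\ln\tilde Z_j(0)$, the nondecreasing sequence $\mathcal F_K$ converges, and $0\le\mathcal F-\mathcal F_n\le Cb^{-n}$. Finally, $Z_{n+j}\le\tilde Z_j$. Averaging over a Gaussian $y$ of variance $2L^{2j}$ gives $\int e^{L^{2j}|\sigma|^2}d\mu_{n+j}\le8e^{Cb^j}$. Jensen's inequality then yields Eq.~(\ref{UB}).

\end{document}
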